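\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\An}{\mathbb A}
\newcommand{\Zq}{\BZ[q^{\pm1}]}
\newcommand{\cS}{\mathscr S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}

\begin{document}

\title{Positive bases of skein algebras from a single crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K31}
\keywords{Kauffman bracket skein algebra, positive basis, Chebyshev polynomials}

\begin{abstract}
We derive L\^e's lower bounds for positive bases of skein algebras, for both
loops and arcs, from the resolution of one crossing, and show that the bound
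for arcs is an equality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positive bases of skein algebras}
Let $R$ be either $\Zq$, or $\BZ$ with $q=1$, and let $R_+\subset R$ consist of
the elements with non-negative coefficients. A basis of an $R$-algebra is
\emph{positive} if the product of any two of its members is an $R_+$-linear
combination of its members. Fock and Goncharov \cite{FG} conjectured that the
Kauffman bracket skein algebra $\cS_R(\Sigma)$ of an oriented surface $\Sigma$,
defined by Przytycki \cite{Pr} and Turaev \cite{Tu}, has such a basis.

The candidates come from polynomials. Call a sequence $\bP=(P_n)_{n\ge0}$ in
$R[t]$ \emph{normalized} if $P_n$ is monic of degree $n$. Replacing $n$ parallel
copies of a curve $C$ by $P_n(C)$ turns the standard basis of $\cS_R(\Sigma)$
into a new basis $\cB_\bP$, see Section~\ref{sec:prelim}.

\begin{definition}
A normalized sequence $\bP$ is \emph{positive for $\Sigma$} if $\cB_\bP$ is a
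positive basis of $\cS_R(\Sigma)$. It is \emph{positive over $R$} if this holds
for all oriented surfaces.
\end{definition}

The main example is the normalized Chebyshev sequence
\[
T_0=1,\qquad T_1=t,\qquad T_2=t^2-2,\qquad T_{k+1}=tT_k-T_{k-1}\quad(k\ge2).
\]

\begin{theorem}[D. Thurston \cite{Th}]
The sequence $(T_n)$ is positive over $\BZ$.
\end{theorem}

Thurston conjectured the same over $\Zq$. The closed torus is covered by
\cite{FrG}, and surfaces with boundary by \cite{MQ}. Arthamonov, Sarafannikov
and Solovyev \cite{ASS} recently deduced the remaining cases from a theorem of
Queffelec \cite{Qu}. Our subject is the converse direction, which is independent
of these results.

\begin{theorem}[L\^e {\cite[Theorem 1.2]{Le2}}]\label{main1}
If $\bP$ is positive over $R$, then $P_1=t$, and every $P_n$ is an $R_+$-linear
combination of $T_0,\dots,T_n$.
\end{theorem}

We prove it in its strong form \cite[Theorem 3.2]{Le2}, where positivity is
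assumed for just one non-planar surface and the ground ring is general.

\subsection{Marked surfaces}
Muller's skein algebra \cite{Mu} of a surface with marked boundary points
contains arcs as well as loops. A basis $\cB_{\bP,\bQ}$ now depends on two
normalized sequences, $\bP$ for loops and $\bQ$ for arcs, see
Section~\ref{sec:marked}. The pair $(\bP,\bQ)$ is \emph{positive over $R$} if
this basis is positive for all marked surfaces. L\^e \cite[Theorem 1.3]{Le2}
proved that $\bP$ then satisfies the conclusion of Theorem~\ref{main1}, that
$Q_1=t$, and that every $Q_n$ has coefficients in $R_+$. Our argument gives more.

\begin{theorem}\label{main2}
If $(\bP,\bQ)$ is positive over $R$, then $P_1=t$, every $P_n$ is an
$R_+$-linear combination of $T_0,\dots,T_n$, and $Q_n=t^n$ for all $n$.
\end{theorem}

\subsection{Relation to earlier proofs}
Apart from the facts needed to define the bases, the only skein calculation
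below is the resolution
\begin{equation}\label{eq.one}
yz=q\,y_1+q^{-1}y_{-1}
\end{equation}
of the crossing between a loop $z$ and a loop or arc $y$ that meets it once.
Here $y_{\pm1}$ are the two Dehn twists of $y$ along $z$. We multiply
\eqref{eq.one} on the right by powers of $z$ to prove Theorem~\ref{main1}, and
on the left by powers of $y$ to prove Theorem~\ref{main2}.

For loops, our proof is a shortening of L\^e's, and the idea of expanding
$yP_n(z)$ is his. So is the formula for $yT_k(z)$, which \cite{Le2} imports from
\cite[Proposition 2.3]{Le1}, where it is proved in a relative skein module
carrying a product of its own. We read it off the recursion for $T_k$ directly.
We also dispose of the constant term of $P_1$ at the start, by a lemma that
serves for $Q_1$ too. This removes the auxiliary module, the expansion of
$P_1(y)P_n(z)$ with an unknown constant, and the final non-vanishing argument,
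together with the hypothesis that $R$ is a domain. L\^e, D. Thurston and Yu
\cite[Theorem 2.4]{LTY} likewise treat $P_1$ first and then use induction when
they extend the bound to planar surfaces; for positive genus they rely on
\cite{Le2}. A general form of the recursion is in \cite[Proposition 3.1]{ASS}.

For arcs, our argument is a different one. The proof in \cite{Le2} takes a disk
with $2n+2$ marked points for each $n$, and analyzes the resolutions of grids
with up to $n^2$ crossings modulo an ideal generated by boundary arcs. We need
no grids, ideals or quotient algebras. The reason is that the equality
$Q_n=t^n$ lends itself to induction: once it is known in lower degrees, one
crossing in a fixed annulus displays all coefficients of $Q_n$ as structure
constants. The other half of the inductive step, a comparison of $Q_n$ with
$Q_1Q_{n-1}$, is the device used for loops in \cite[Theorem 2.4(b)]{LTY}.

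\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes notation. Theorem~\ref{main1} is proved in
Section~\ref{sec:loops}, and Theorem~\ref{main2} in Section~\ref{sec:marked}.

\section{Skein algebras}\label{sec:prelim}

\subsection{Ground ring}
From now on $R$ is any commutative ring with an invertible element $q$ and a
subset $R_+$, closed under sums and products, such that
\[
q^{\pm1}\in R_+\qquad\text{and}\qquad R_+\cap(-R_+)=\{0\}.
\]
In particular, multiplying by a power of $q$ does not affect membership in
$R_+$. Both theorems will be proved for all such rings.

\subsection{The Kauffman bracket skein algebra}
The $R$-module $\cS_R(\Sigma)$ is generated by isotopy classes of unoriented
framed links in $\Sigma\times[0,1]$, with two relations. The skein relation
reads $L=qL_++q^{-1}L_-$, where $L_+$ and $L_-$ are the positive and negative
resolutions of a crossing in a diagram of $L$. The other relation replaces a
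trivial loop by the factor $-q^2-q^{-2}$. Diagrams carry the vertical framing.
The product $LL'$ is $L$ placed above $L'$, and the unit is the empty link.
Orientation-preserving diffeomorphisms of $\Sigma$ act by algebra automorphisms.

\subsection{Bases}
A \emph{knot} in $\Sigma$ is a simple closed curve, and it is \emph{trivial} if
it bounds a disk. An \emph{integer lamination} is a finite, possibly empty,
family of disjoint, pairwise non-isotopic, non-trivial knots $C_i$ with
multiplicities $n_i\ge1$, taken up to isotopy. The products $\prod_i C_i^{n_i}$,
one for each integer lamination, are an $R$-basis of $\cS_R(\Sigma)$
\cite{Pr}, \cite[Theorem 5.2]{PS}. For a normalized sequence $\bP$, the products
$\prod_iP_{n_i}(C_i)$ are therefore a basis as well, and this is $\cB_\bP$.
The empty lamination gives $1\in\cB_\bP$.

\section{Theorem \ref{main1} in its strong form}\label{sec:loops}

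\subsection{One crossing}\label{sec:one}
Let $y$ and $z$ be knots meeting transversally in exactly one point. In either
resolution of the crossing of $yz$, the strand arriving along $y$ turns onto
$z$, runs once around it, and continues along $y$. It turns left in one
resolution and right in the other. The two resolutions are thus $\tau(y)$ and
$\tau^{-1}(y)$, where $\tau$ is the Dehn twist along $z$, with its handedness
chosen to make $\tau(y)$ the positive resolution. Writing $y_k=\tau^k(y)$, we
obtain \eqref{eq.one}. Since $\tau$ fixes $z$, applying $\tau^k$ gives
\begin{equation}\label{eq.twist}
y_kz=q\,y_{k+1}+q^{-1}y_{k-1}\qquad(k\in\BZ).
\end{equation}

\begin{lemma}\label{linear}
Let $y,y_{\pm1},z$ be elements of an $R$-algebra satisfying \eqref{eq.one}, and
let $a,b\in R$. If $1$, $z+a$, $y+b$, $y_1+b$, $y_{-1}+b$ are distinct members
of a positive basis, then $b=0$.
\end{lemma}

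\begin{proof}
Put $d=-b(q+q^{-1}+a)$. By \eqref{eq.one},
\[
(y+b)(z+a)=q(y_1+b)+q^{-1}(y_{-1}+b)+a(y+b)+b(z+a)+d.
\]
Hence $a,b,d\in R_+$. Then also $-b=q^{-1}(d+q^{-1}b+ab)\in R_+$, so $b=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Theorem~\ref{main1} is contained in the next statement.

\begin{theorem}\label{strong1}
If $\bP$ is positive for some non-planar oriented surface $\Sigma$, then
$P_1=t$, and every $P_n$ is an $R_+$-linear combination of $T_0,\dots,T_n$.
\end{theorem}

\begin{proof}
Being non-planar, $\Sigma$ contains knots $y,z$ that cross exactly once. With
suitable orientations $[y_k]=[y]+k[z]$ in homology, so the algebraic
intersection numbers are $y_k\cdot z=\pm1$ and $y_j\cdot y_k=\pm(k-j)$. Thus $z$
and the $y_k$ are non-trivial and pairwise non-isotopic.

Write $P_1=t+a$. Lemma~\ref{linear} with $b=a$ gives $a=0$. In particular the
$y_k$ are distinct members of $\cB_\bP$.

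Let $w_k=q^ky_k+q^{-k}y_{-k}$. By \eqref{eq.twist} we have $w_0=2y$, $w_1=yz$
and $w_{k+1}=w_kz-w_{k-1}$. This is the Chebyshev recursion, so $w_k=yT_k(z)$
for $k\ge1$. If $P_n=\sum_{k=0}^nc_kT_k$, then
\[
y\,P_n(z)=c_0\,y+\sum_{k=1}^nc_k\,(q^ky_k+q^{-k}y_{-k}).
\]
The left side is a product of two members of $\cB_\bP$, and the right side is
its expansion in $\cB_\bP$. Hence every $c_k$ lies in $R_+$.
\end{proof}

\section{Marked surfaces}\label{sec:marked}

\subsection{The skein algebra and its bases}\label{sec:mbasis}
A \emph{marked surface} $(\Sigma,\cP)$ is a compact oriented surface $\Sigma$
with a finite, possibly empty, set $\cP\subset\partial\Sigma$. Its skein algebra
$\cS_R(\Sigma,\cP)$ is defined like $\cS_R(\Sigma)$, from framed tangles whose
ends lie in $\cP\times[0,1]$ and are framed vertically, with the further relation
that a tangle containing a trivial arc is zero. We use Muller's algebra
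\cite{Mu} with the conventions of \cite[Section 4]{Le2}.

The components $C_i$ of an integer lamination may now be non-trivial knots or
non-trivial simple arcs with ends in $\cP$, and they may meet at points of $\cP$.
An arc is \emph{inner} if it cannot be isotoped into $\partial\Sigma$. Two facts
from \cite{Mu} enter the definition of the bases.
\begin{itemize}
\item Arcs $C,C'$ that meet only at marked points satisfy $CC'=q^mC'C$ for some
$m\in\BZ$. This is a consequence of Muller's boundary skein relation.
\item Fix a total order on arcs, and a height order for the ends of each arc
whose ends coincide. Then the ordered products $\prod_iC_i^{n_i}$, one for each
integer lamination, are an $R$-basis \cite[Lemma 4.1]{Mu}.
\end{itemize}
The basis $\cB_{\bP,\bQ}$ arises from these products by substituting
$P_{n_i}(C_i)$ for $C_i^{n_i}$ when $C_i$ is a knot, and $Q_{n_i}(C_i)$ when
$C_i$ is an inner arc. For $\cP=\emptyset$ it is $\cB_\bP$.

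\subsection{The marked annulus}\label{sec:annulus}
Let $\An$ be the annulus $(\BR/\BZ)\times[0,1]$ with marked points $(0,0)$ and
$(0,1)$. Let $z$ be its core, and let $y$ be the arc $\{0\}\times[0,1]$. They
cross once, and resolving the crossing as in Section~\ref{sec:one} gives
\eqref{eq.one}. Up to isotopy, $y_1$ and $y_{-1}$ are the two arcs
$s\mapsto(\pm s,s)$, each of which meets $y$ only at the marked points. The arcs
$y_{-1},y,y_1$ are inner because they join different boundary circles, and they
are pairwise non-isotopic because their winding numbers differ. At $q=1$, this
instance of \eqref{eq.one} is the linear relation in the Kronecker cluster
algebra of Sherman and Zelevinsky \cite{SZ}.

\subsection{Proof of Theorem \ref{main2}}
The assertions about $\bP$ follow from Theorem~\ref{strong1}, applied to a torus
without marked points. It remains to prove the following.

\begin{theorem}\label{strong2}
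Suppose that $P_1=t$ and that $\cB_{\bP,\bQ}$ is a positive basis of
$\cS_R(\An)$. Then $Q_n=t^n$ for all $n$.
\end{theorem}

\begin{proof}
We have $Q_0=1$, and Lemma~\ref{linear} with $a=0$ and $b=Q_1(0)$ gives $Q_1=t$.
Let $n\ge2$, and assume that $Q_j=t^j$ for all $j<n$. By
Sections~\ref{sec:mbasis} and~\ref{sec:annulus}, the elements
\[
z,\qquad Q_n(y),\qquad y^j\quad(0\le j<n)
\]
belong to $\cB_{\bP,\bQ}$, and so do the $y^jy_{\pm1}$ with $0\le j<n$, up to
powers of $q$. All of these come from different laminations. Write
$Q_n=\sum_{k=0}^nd_kt^k$, with $d_n=1$. Using $y^kz=y^{k-1}(yz)$ and
\eqref{eq.one}, we expand two products of basis elements:
\begin{align*}
Q_n(y)\cdot z&=d_0\,z+\sum_{k=1}^nd_k\,
   \bigl(q\,y^{k-1}y_1+q^{-1}y^{k-1}y_{-1}\bigr),\\
y\cdot y^{n-1}&=Q_n(y)-\sum_{k=0}^{n-1}d_k\,y^k .
\end{align*}
For $k<n$, the first line shows that $d_k\in R_+$, and the second that
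$-d_k\in R_+$. Hence $d_k=0$, and $Q_n=t^n$.
\end{proof}

\begin{remark}
Over $\BZ$ or $\Zq$, the only normalized sequence that is positive for the
closed torus is $(T_n)$, by \cite[Theorem 2]{LTY}. Combined with
Theorem~\ref{main2}, this shows that over these rings no pair other than
Thurston's, $P_n=T_n$ and $Q_n=t^n$, can be positive for all marked surfaces.
\end{remark}

\end{document}
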